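\documentclass[12pt,leqno]{article}

\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}
\numberwithin{equation}{subsection}

\theoremstyle{plain}
\newtheorem*{theorem}{Theorem}
\newtheorem*{proposition}{Proposition}
\newtheorem*{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}

\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem*{example}{Example}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\bg}{\boldsymbol{\mathfrak{g}}}
\newcommand{\bA}{\boldsymbol{A}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cU}{\mathcal{U}}
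\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\vac}{\mathbf{1}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Int}{\operatorname{Int}}

\begin{document}

\title{Bounded Multiplicities for Symmetric Pairs and Their Contractions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent The classification of algebraic families of Harish-Chandra modules for $SL(2,\R)$ rests on the fact that each $K$-type occurs at most once. We prove a substitute for this fact that holds for every connected real reductive group. The contraction family carries a commutative algebra of $K$-invariant operators, and in every irreducible module over every fiber, the joint eigenspaces of this algebra on the $K$-multiplicity spaces have dimension at most an explicit constant that depends only on the Lie algebra. We obtain the same bound for the symmetry breaking operators of every reductive symmetric pair, where the multiplicities themselves may be infinite. This extends the bounded multiplicity theorem of Kobayashi and Oshima from two series of symmetric pairs to all of them.
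\end{abstract}

\section{Introduction}

Our aim in this paper is to show that the vectors in all the irreducible representations of a real reductive group, of its compact form and of its Cartan motion group can be labeled, up to a uniformly bounded ambiguity, by one algebraic family of commuting operators. The method also applies to restrictions to noncompact subgroups, and there it gives a general bounded multiplicity theorem.

Bernstein, Higson and Subag \cite{BHS} associated to a real reductive group $G$ a \emph{contraction family} $(\bg,K)$ of Harish-Chandra pairs. Its real fibers correspond to $G$ when $z>0$, to the motion group when $z=0$, and to the compact form when $z<0$. For $SL(2,\R)$ they classified families of modules over it, and in \cite{BHS2} they recovered from these the contractions of representations that are studied in physics. Their calculations, like those of the physicists, begin with a basis that is unique up to scalars. Questions that involve only lowest $K$-types, notably the Mackey bijection, have since been treated for general groups \cite{Afg,GE}. But the basis has had no general counterpart. For $SO(n,1)$ and $SU(n,1)$ there are the Gelfand--Tsetlin bases, while for the other noncompact simple groups the multiplicities of $K$-types are unbounded.

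Consider for instance $SL(3,\R)$. For even $l$, the representation of $SO(3)$ of dimension $2l+1$ occurs $l/2+1$ times in the spherical principal series, and Casimir operators cannot tell the copies apart. In the compact fibers this is the \emph{missing label problem} for $SU(3)\supseteq SO(3)$, for which Bargmann and Moshinsky \cite{BM} used an extra invariant operator of order three. In general the number of missing labels grows quadratically with the rank. One needs operators that commute with one another, and one needs to know that they suffice in every representation, however singular.

We shall prove two theorems of this kind. Let $\fg$ be the complexified Lie algebra of $G$, let $\delta$ be the largest Coxeter number of a simple factor of $\fg$, and set
\[
N=\delta^{\dim \fg}.
\]

The first theorem concerns the contraction family. We shall describe a commutative algebra $\bA$ of $K$-invariant sections of the enveloping algebra of $\bg$. For every $z\in\C$, including $z=0$, every irreducible $(\bg|_z,K)$-module $V$ and every $K$-type $\tau$, we shall show that $\Hom_K(\tau,V)$ is generated over $\bA$ by at most $N$ elements, and that its joint eigenspaces have dimension at most $N$. In the unitary case $\bA$ acts by normal operators. It follows that a single commutative subalgebra of $\cU(\fg)$ has pure point spectrum, of multiplicity at most $N$, in every irreducible unitary representation of $G$. See Section~\ref{sec-family-theorem}.

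The second theorem concerns an arbitrary reductive symmetric pair $(G,H)$ and the spaces $\Hom_H(\pi,\sigma)$ of \emph{symmetry breaking operators} between irreducible smooth representations. Kobayashi and Oshima \cite{KO} determined when the dimensions of these spaces are bounded. Apart from trivial and abelian factors, only the complex pairs $(\mathfrak{sl}_{n+1},\mathfrak{gl}_n)$ and $(\mathfrak{so}_{n+1},\mathfrak{so}_n)$ occur, and for most other pairs the dimensions can be infinite \cite{KM}. We shall show that there is always a commutative subalgebra $\cA\subseteq \cU(\fg)^H$ such that
\[
\dim\,\bigl\{\,T\in \Hom_H(\pi,\sigma) : T\circ \pi(a)=\chi(a)T \ \text{ for all } a\in\cA\,\bigr\}\le N
\]
for all $\pi$, all $\sigma$ and all characters $\chi$ of $\cA$. For the two series just mentioned $\cU(\fg)^H$ acts by scalars, so their bounded multiplicity property is a special case. The theorem also covers tensor products with any number of factors, and all reductive subgroups of maximal rank. See Section~\ref{sec-breaking}.

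The constant $N$ is surely far from optimal. In the second theorem it cannot be replaced by $1$, whatever algebra is used. We do not know whether it can be replaced by $1$ in the first.

The operators themselves are not new. They generate the cyclotomic Gaudin algebra of Vicedo and Young \cite{VY}, which is obtained from the Feigin--Frenkel center \cite{FF} by the method of \cite{FFRe}. Their symbols were studied by Panyushev and Yakimova \cite{PY,PY2}, who proved that for an involution these have the largest possible transcendence degree, and who suggested that quantizations should apply to branching problems. For the ordinary Gaudin algebras, cyclicity and simple spectrum are known on finite-dimensional modules \cite{FFRy,Ryb20}, and in type $A$ there are extensions to unitary highest weight modules \cite{CCL}. Models built from other representations of real groups are discussed in \cite{EFK}. The link between multiplicities and the noncommutativity of $\cU(\fg)^H$ was studied by Kitagawa \cite{Kit}. What we add is a bound that holds for all irreducible representations of all real forms, and that persists through the contraction.

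In Section~\ref{sec-algebras} we shall construct the Gaudin algebra from rational sections of the contraction family, and prove that it is closed under adjoints. In Section~\ref{sec-cones} we shall show that the symbols of its elements cut out an isotropic cone. For the nonsingular fibers this is a form of the theorem of Laumon, Faltings and Ginzburg on the global nilpotent cone \cite{Gin}, which Beilinson and Drinfeld \cite{BD} used to obtain holonomic systems; see also \cite{CM}. We give a direct proof that applies to the singular fiber too.

The theorems are proved in Section~\ref{sec-multiplicity}. The use of differential equations for generalized matrix coefficients to bound multiplicities goes back to Harish-Chandra; compare \cite{AGM}. The point here is that the Gaudin algebra enters twice. It imposes equations on the symmetry breaking operator, and it also provides, in \emph{every} irreducible representation, a test vector that satisfies enough equations of bounded order.

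\section{Families of commutative algebras}
\label{sec-algebras}

In this section we shall fix notation, construct the commuting operators, and compute their symbols.

Throughout the paper $\fg$ will be a complex reductive Lie algebra, with adjoint group $\Int(\fg)$. An element of $\fg$ or $\fg^*$ is \emph{nilpotent} if all homogeneous invariant polynomials of positive degree vanish on it. The \emph{symbol} of an element of order $e$ in $\cU(\fg)$ is its image in $S^e(\fg)$, which is a function on $\fg^*$.

We write $\delta(\fg)$ for the largest degree of a basic invariant in $S(\fg)^{\fg}$. This is the largest Coxeter number of a simple factor, and we take it to be $1$ if $\fg$ is abelian. If $\fh\subseteq\fg$ is reductive then $\delta(\fh)\le\delta(\fg)$, because $2\delta(\fg)-2$ is the largest $n$ such that $(\ad x)^n\neq0$ for some nilpotent $x\in\fg$.

\subsection{Periodic pairs}

\begin{defn}
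A pair $(\fg,\fh)$ is \emph{periodic} if $\fh$ is the fixed subalgebra of an automorphism $\theta$ of finite order that preserves a nondegenerate invariant symmetric bilinear form $(\ ,\ )$ on $\fg$.
\end{defn}

Such a form always exists if $\theta$ is an involution, if $\theta$ is inner, or if $\fg$ is semisimple. Fix a periodic pair, a positive integer $m$ with $\theta^m=1$, and a primitive $m$-th root of unity $\zeta$. Let $\fg_j$ be the $\zeta^j$-eigenspace of $\theta$, and let $X_j$ be the component in $\fg_j$ of $X\in\fg$. We identify $\fg^*$ with $\fg$ by means of the form.

Give $\fg_j$ the weight $j$, for $0\le j<m$, and write $P_r$ for the component of weight $r$ of $P\in S(\fg)$. Since $\fg_j$ pairs with $\fg_{-j}$,
\begin{equation}
\label{eq-components}
\sum_r t^rP_r(X)=P(X(t)),\quad\text{where}\quad X(t)=\sum_{j=0}^{m-1}t^jX_{-j}.
\end{equation}

\subsection{Rational currents}

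Let $\fL$ be the Lie algebra of rational functions $f\colon\mathbb{CP}^1\to\fg$ that are regular at $0$, vanish at $\infty$, and satisfy $f(\zeta t)=\theta f(t)$. For $u\in\C^\times$ let $\fL_u$ be the subalgebra of functions whose poles lie in the set $t^m=u^m$. For example, if $x\in\fg_j$ and $0\le j<m$, then
\begin{equation}
\label{eq-current}
x_u(t)=\frac{m\,u^{m-1-j}\,t^j}{t^m-u^m}\,x
\end{equation}
is the element of $\fL_u$ whose principal part at $u$ is $x/(t-u)$. An element of $\fL_u$ is determined by its principal part at $u$, and this may be prescribed freely. So expansion in $s=t-u$ embeds $\fL_u$ into $\fg((s))$ as a complement to $\fg[[s]]$.

\subsubsection{The vacuum module}

Let $\kappa$ be $-\frac12$ times the Killing form, and let $\widehat\fg$ be the central extension of $\fg((s))$ by the cocycle $\operatorname{res}\kappa(df,f')$ in $f$ and $f'$. Let $\VV$ be the $\widehat\fg$-module induced from a vector $\vac$ that is annihilated by $\fg[[s]]$ and fixed by the central element. Set
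\[
\fz=\{\,v\in\VV : \fg[[s]]\,v=0\,\}.
\]
Evaluation at $\vac$ identifies $\operatorname{End}_{\widehat\fg}(\VV)$ with $\fz$. We shall use the following result; see \cite{FF} and \cite{Fre}. It is stated there for simple Lie algebras, and the reductive case follows by taking tensor products.

\begin{theorem}[Feigin and Frenkel]
The algebra $\operatorname{End}_{\widehat\fg}(\VV)$ is commutative. If $P\in S(\fg)^\fg$ is nonzero and homogeneous of degree $e$, then $\fz$ contains a vector of order $e$ whose symbol is obtained from $P$ by substituting $xs^{-1}$ for each $x\in\fg$. If $\{x_i\}$ is an orthonormal basis of $\fg$, then $\sum (x_is^{-1})^2\,\vac\in\fz$.
\end{theorem}

If $f,f'\in\fL$, then the one-form $\kappa(df,f')$ is invariant under $t\mapsto\zeta t$ and is regular at $0$ and $\infty$. By the residue theorem, its residues at a set of representatives for the orbits of its poles add up to zero. So $\fL_u$ acts on $\VV$ by expansion at $u$. Likewise, if $u^m\neq w^m$, then the Lie algebra $\fL_u+\fL_w$ acts on $\VV\otimes\VV$ by expansion at $u$ in the first factor and at $w$ in the second. By the Poincar\'e--Birkhoff--Witt theorem these modules are free of rank one, with generators $\vac$ and $\vac\otimes\vac$.

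\subsubsection{Commuting elements}
\label{par-commuting}

\begin{defn}
For $u\in\C^\times$ let $\cZ_u=\{\,a\in\cU(\fL_u) : a\vac\in\fz\,\}$.
\end{defn}

The substitution $t\mapsto ct$ carries $\fL_u$ to $\fL_{u/c}$. On expansions it is the substitution $s\mapsto cs$, which acts on $\widehat\fg$ and $\VV$ and preserves $\fz$. So it carries $\cZ_u$ to $\cZ_{u/c}$. For a similar reason the pointwise action of $\theta$ preserves $\cZ_u$. Taking $c=\zeta$ we see that $\cZ_u$ depends only on $u^m$.

\begin{lemma}
The elements of all the spaces $\cZ_u$ commute with one another in $\cU(\fL)$, and they are invariant under the adjoint action of $\fh$.
\end{lemma}

\begin{proof}
Let $a\in\cZ_u$ and $b\in\cZ_w$, and suppose first that $u^m\ne w^m$. Then $\fL_u$ acts on the second factor of $\VV\otimes\VV$ through $\fg[[s]]$, so it annihilates $\fz$ there, and the same holds for $\fL_w$ and the first factor. Hence
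\[
ab(\vac\otimes\vac)=a\vac\otimes b\vac=ba(\vac\otimes\vac),
\]
and $ab=ba$ by freeness. In the remaining case we may assume that $u=w$. If $E_a$ and $E_b$ are the endomorphisms of $\VV$ that send $\vac$ to $a\vac$ and $b\vac$, then $ab\vac=E_bE_a\vac=E_aE_b\vac=ba\vac$.

Finally, a constant function $y\in\fh$ annihilates $\vac$ and $a\vac$, and the cocycle vanishes when one argument is constant. So $[y,a]\vac=0$, and $[y,a]=0$.
\end{proof}

\subsubsection{The transpose}
\label{par-transpose}

Write $a\mapsto a^\top$ for the anti-automorphism of an enveloping algebra that is $-1$ on the Lie algebra. To control it we shall characterize $\cZ_u$ as a centralizer of quadratic elements. This idea is taken from the untwisted case \cite{Ryb08}.

\begin{lemma}
If $m=2$, then $\cZ_u^\top=\cZ_u$.
\end{lemma}

\begin{proof}
Let $\{x_i\}$ be an orthonormal basis of $\fg$ that consists of eigenvectors for $\theta$. For $w\neq 0,\pm u$, set $f_i=(x_i)_w$ and $C_w=\sum f_i^2$. Since $f_i$ is a scalar function times $x_i$, the vector $C_w\vac$ differs from $\sum(x_is^{-1})^2\vac$ by a multiple of $\vac$. So $C_w\in\cZ_w$, and $C_w$ commutes with $\cZ_u$.

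Conversely, suppose that $a\in\cU(\fL_u)$ commutes with every $C_w$, and let $v=a\vac$. Then
\begin{align*}
aC_w(\vac\otimes\vac)&=v\otimes C_w\vac,\\
C_wa(\vac\otimes\vac)&=v\otimes C_w\vac+2\sum f_iv\otimes (x_is^{-1})\vac+C_wv\otimes\vac .
\end{align*}
The vectors $\vac$ and $(x_is^{-1})\vac$ are linearly independent, so $f_iv=0$ for all $i$ and all $w$. Now $t^2$ is a local coordinate at $u$, so as $w$ varies the functions $1/(t^2-w^2)$ span $\C[s]/(s^n)$, for every $n$. The same is true of the functions $t/(t^2-w^2)$. Since $s^n\fg[[s]]$ annihilates $v$ for large $n$, we conclude that $v\in\fz$.

Thus $\cZ_u$ is the centralizer in $\cU(\fL_u)$ of the elements $C_w$. The lemma follows because $C_w^\top=C_w$.
\end{proof}

\subsection{The Gaudin algebra of a periodic pair}
\label{sec-gaudin}

\begin{defn}
The \emph{Gaudin algebra} of a periodic pair is the subalgebra of $\cU(\fg)$ generated by the images of the spaces $\cZ_u$, for $u^m\neq1$, under evaluation at $t=1$.
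\end{defn}

By Paragraph~\ref{par-commuting} it is a commutative subalgebra of $\cU(\fg)^\fh$. Rescaling $t$ shows that evaluation at any other point of $\C^\times$ gives the same algebra.

\begin{lemma}
If $P\in S(\fg)^\fg$ is homogeneous, then each nonzero component $P_r$ is the symbol of an element of the Gaudin algebra.
\end{lemma}

\begin{proof}
Let $e$ be the degree of $P$. By the Feigin--Frenkel theorem, $\cZ_u$ contains an element of order $e$ whose symbol is obtained from $P$ by substituting $x_u$ for $x$. By \eqref{eq-current}, the value of $x_u$ at $t=1$ is $c\,u^{-j}x$ for $x\in\fg_j$, where $c\neq0$ does not depend on $j$. So the image of this element has symbol $c^e\sum_r u^{-r}P_r$. Now vary $u$ and invert a Vandermonde matrix.
\end{proof}

\subsection{The Gaudin family}
\label{sec-gaudin-family}

Let $m=2$, and write $\fk=\fg_0$ and $\fp=\fg_1$. The contraction family $\bg$ of \cite{BHS} over the affine line has as its space of sections $\C[z]\otimes\fg$, with the bracket of two elements of $\fp$ multiplied by $z$. We shall identify the family with its space of sections, and write $\cU(\bg)$ for its enveloping algebra over $\C[z]$. The fiber $\bg|_0$ is $\fk\ltimes\fp$. If $z=t^2\neq0$, then multiplication by $t$ on $\fp$ is an isomorphism from $\bg|_z$ to $\fg$.

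Each $f\in\fL$ has the form $f_\fk(t^2)+tf_\fp(t^2)$, and the formula
\[
f\longmapsto f_\fk(z)+f_\fp(z)
\]
embeds $\fL$ in the Lie algebra of rational sections of $\bg$. So the elements of $\cZ_u$ give rational sections of $\cU(\bg)$ that are regular away from $z=u^2$.

\begin{defn}
The \emph{Gaudin family} $\bA$ consists of those elements of $\cU(\bg)$ that lie in the $\C(z)$-algebra generated by all these rational sections. We write $\bA|_z$ for its image in $\cU(\bg|_z)$.
\end{defn}

\begin{lemma}
The Gaudin family is a commutative subalgebra of $\cU(\bg)^\fk$, and it has the following properties.
\begin{enumerate}[\rm (a)]
\item Each $\bA|_z$ is stable under the transpose. If $\fg$ has a $\theta$-stable real form and $z$ is real, then $\bA|_z$ is also stable under complex conjugation.
\item If $z\neq0$, then the isomorphism $\bg|_z\cong\fg$ carries $\bA|_z$ to an algebra that contains the Gaudin algebra.
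\item If $P\in S(\fg)^\fg$ is homogeneous of degree $e$, then each nonzero $P_r$ is the symbol of an element of $\bA|_0$ that lies in $S^r(\fp)\,\cU(\fk)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Commutativity, invariance and stability under the transpose follow from Paragraphs~\ref{par-commuting} and \ref{par-transpose}. Complex conjugation of sections corresponds to the map $f(t)\mapsto\overline{f(\bar t)}$. This carries $\cZ_u$ to $\cZ_{\bar u}$, since conjugation acts on $\widehat\fg$ and $\VV$ and preserves $\fz$. This proves (a).

Clearing denominators, we see that $\bA|_z$ contains the values at $z$ of the elements of $\cZ_u$ whenever $u^2\neq z$. This proves (b).

Let $\cA_0\subseteq\bA|_0$ be the algebra generated by these values at $z=0$. The value of $x_u$ there is $-2u^{-1-j}x$ for $x\in\fg_j$. So the argument of Section~\ref{sec-gaudin} gives an element of $\cA_0$ with symbol $P_r$. The substitution $t\mapsto ct$ permutes the spaces $\cZ_u$, and on $\bg|_0$ it induces multiplication by $c$ on $\fp$. Hence $\cA_0$ is a graded subspace of $\cU(\bg|_0)=\bigoplus_r S^r(\fp)\,\cU(\fk)$, and we may take the component of degree $r$.
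\end{proof}

\begin{example}
Let $C_\fk$ and $C_\fp$ be the sums of the squares of orthonormal bases of $\fk$ and $\fp$. The element $C_w$ of Paragraph~\ref{par-transpose} gives the section $4(w^2C_\fk+C_\fp)/(z-w^2)^2$. So $\bA$ contains $C_\fk$ and $C_\fp$, and hence $zC_\fk+C_\fp$, which for $SL(2,\R)$ generates the Casimir sheaf of \cite{BHS}. For $SL(3,\R)$ the invariant $\operatorname{tr}(X^3)$ has a component proportional to $\operatorname{tr}(X_0^2X_1)$. This is the symbol of the Bargmann--Moshinsky operator.
\end{example}

\section{Isotropic cones}
\label{sec-cones}

In this section we shall study the common zeros of the symbols computed above. The letter $Y$ will denote a smooth irreducible complex variety. By a \emph{level set} in $\fg^*$ we shall mean a fiber of the map $\fg^*\to\operatorname{Spec}S(\fg)^\fg$. It consists of finitely many coadjoint orbits. The definitions below are made in $\fg^*$, but in calculations we shall identify $\fg^*$ with $\fg$ by an invariant form.

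\subsection{The orbit form}
\label{sec-orbit-form}

Let $\varphi$ be a rational map from $Y$ to a level set. It sends a dense open subset of $Y$ into a single orbit. We write $\omega(\varphi)$ for the pullback of the symplectic form of that orbit, so that $\omega(\varphi)$ is a rational two-form on $Y$. On a small analytic open set we may write $\varphi=\Ad_kX$, with $X$ constant and $k$ a holomorphic map to $\Int(\fg)$, and then, with a suitable choice of sign,
\[
\omega(\varphi)=d\,(X,k^{-1}dk).
\]
It follows that $\omega(c\varphi)=c\,\omega(\varphi)$ for $c\in\C$, and that $\omega(\varphi)$ is unchanged by automorphisms of $\fg$ that preserve the form. If $\varphi$ takes values in a level set of a reductive subalgebra on which the form is nondegenerate, then $\omega(\varphi)$ may be computed in that subalgebra. Finally, if $g$ is a rational map from $Y$ to $\Int(\fg)$, then
\begin{equation}
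\label{eq-gauge}
\omega(\Ad_g\varphi)=\omega(\varphi)+d\,(\varphi,g^{-1}dg).
\end{equation}

The next fact is well known; compare \cite[Section 3.3]{CG}.

\begin{lemma}
Let $\fq\subseteq\fg$ be a parabolic subalgebra with nilpotent radical $\fn=\fq^\perp$, and let $\nu$ be central in a Levi subalgebra of $\fq$. If $\varphi$ takes values in $\nu+\fn$, then $\omega(\varphi)=0$.
\end{lemma}

\begin{proof}
The set $\nu+\fn$ lies in the level set of $\nu$. Write $\varphi=\Ad_kX$ as above, with $X\in\nu+\fn$. The parabolic subgroup $Q\subseteq\Int(\fg)$ has finitely many double cosets. So on a smaller open set $k=q_1wq_2$, where $w$ is constant and $q_1$, $q_2$ are holomorphic maps to $Q$. Then
\begin{align*}
(X,k^{-1}dk)&=(\varphi,dq_1\,q_1^{-1})+(X,q_2^{-1}dq_2)\\
&=(\nu,dq_1\,q_1^{-1})+(\nu,q_2^{-1}dq_2).
\end{align*}
Both terms are closed, because $(\nu,[\fq,\fq])=0$.
\end{proof}

\subsection{Dependence on a parameter}
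\label{sec-parameter}

We shall need to know that the orbit form varies regularly in a family of maps, even where the family passes into a smaller orbit. Let $\varphi$ be a rational map from $Y\times\mathbb{CP}^1$ to a level set, and let $t$ be the coordinate on the second factor. Write $\omega_Y(\varphi)$ for the restriction of $\omega(\varphi)$ to vectors tangent to $Y$, and $d_Y$ for the exterior derivative along $Y$.

\begin{lemma}
Let $D\subseteq Y\times\mathbb{CP}^1$ be a prime divisor, and let $\varepsilon$ be a nonzero rational function of $t$. If $\varepsilon\varphi$ is regular at the generic point of $D$, then so is $\varepsilon\,\omega_Y(\varphi)$. If in addition $D=Y\times\{t_0\}$, then
\[
\bigl(\varepsilon\,\omega_Y(\varphi)\bigr)\big|_D=\omega\bigl((\varepsilon\varphi)|_D\bigr).
\]
\end{lemma}

\begin{proof}
Let $\mathcal O$ be the orbit that contains the generic value of $\varphi$, and let $\nu+n$ be the Jordan decomposition of a point of $\mathcal O$. The centralizer $L$ of $\nu$ is a Levi subgroup of $\Int(\fg)$. The Jacobson--Morozov parabolic subgroup of $n$ in $L$ contains the centralizer of $n$ in $L$, and its nilpotent radical contains $n$. Let $Q$ be its product with the unipotent radical of a parabolic subgroup that has Levi factor $L$. Then $Q$ is parabolic, it contains the stabilizer of $\nu+n$, and $\nu+n$ lies in the $Q$-stable set $\nu+\fn$. So there is an equivariant morphism
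\[
\mathcal O\longrightarrow \Int(\fg)/Q
\]
whose fiber over $gQ$ lies in $\Ad_g(\nu+\fn)$.

The composition of $\varphi$ with this morphism is a rational map to a projective variety, so it is regular at the generic point of $D$. The projection from $\Int(\fg)$ to $\Int(\fg)/Q$ has Zariski local sections. Hence $\varphi=\Ad_g\xi$, where $g$ is a rational map to $\Int(\fg)$ that is regular at the generic point of $D$, and $\xi$ takes values in $\nu+\fn$. By \eqref{eq-gauge} and the previous lemma,
\[
\varepsilon\,\omega_Y(\varphi)=d_Y(\varepsilon\xi,g^{-1}d_Yg).
\]
Since $\varepsilon\xi=\Ad_g^{-1}(\varepsilon\varphi)$, the right-hand side is regular at the generic point of $D$. If $D=Y\times\{t_0\}$, then $(\varepsilon\xi)|_D$ takes values in $c\nu+\fn$ for a constant $c$. So a second application of \eqref{eq-gauge} and the previous lemma identifies the restriction of the right-hand side with $\omega((\varepsilon\varphi)|_D)$.
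\end{proof}

\begin{corollary}
Let $\varphi_0,\dots,\varphi_n$ be morphisms from $Y$ to $\fg$, and suppose that the maps $\varphi(t)=\sum t^j\varphi_j$, for $t\in\C$, all take values in the same level set. Then $\omega(\varphi(t))$ is a polynomial in $t$ of degree at most $n$, and the coefficient of $t^n$ is $\omega(\varphi_n)$.
\end{corollary}

\begin{proof}
Take $\varepsilon=1$ in the lemma. We find that $\omega_Y(\varphi)$ is regular along every prime divisor of $Y\times\C$. So it is a polynomial in $t$, and its value at each $t$ is $\omega(\varphi(t))$. Now take $D=Y\times\{\infty\}$ and $\varepsilon=t^{-n}$.
\end{proof}

\subsection{Labeling algebras}
\label{sec-labeling}

Let $\fh$ be a reductive subalgebra of $\fg$.

\begin{defn}
A closed cone $\Lambda\subseteq\fg^*$ is \emph{isotropic relative to $\fh$} if
\begin{enumerate}[\rm (a)]
\item every element of $\Lambda$ is nilpotent, and so is its restriction to $\fh$, and
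\item $\omega(X)=\omega(X|_\fh)$ for every morphism $X\colon Y\to\Lambda$.
\end{enumerate}
When $\fh=0$ we shall just say that $\Lambda$ is \emph{isotropic}.
\end{defn}

\begin{defn}
A subset of $\cU(\fg)$ \emph{cuts out $\Lambda$ in degree $\delta$} if it contains finitely many elements, with orders between $1$ and $\delta$, whose symbols have $\Lambda$ as their set of common zeros. A \emph{labeling algebra of degree $\delta$} for $(\fg,\fh)$ is a commutative unital subalgebra of $\cU(\fg)^\fh$ that cuts out, in degree $\delta$, a cone that is isotropic relative to $\fh$.
\end{defn}

\subsubsection{The periodic case}
\label{par-periodic}

\begin{proposition}
The Gaudin algebra of a periodic pair $(\fg,\fh)$ is a labeling algebra of degree $\delta(\fg)$.
\end{proposition}

\begin{proof}
Apply the lemma of Section~\ref{sec-gaudin} to the basic invariants. By \eqref{eq-components}, the Gaudin algebra cuts out the cone
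\[
\Lambda=\{\,X\in\fg : X(t)\text{ is nilpotent for all }t\in\C\,\}
\]
in degree $\delta(\fg)$. We have $X(1)=X$ and $X(0)=X|_\fh$. Since the Jordan decompositions in $\fh$ and $\fg$ agree, condition (a) holds.

Let $X\colon Y\to\Lambda$ be a morphism. By the corollary in Section~\ref{sec-parameter}, $\omega(X(t))$ is a polynomial in $t$ of degree less than $m$. It is invariant under $t\mapsto\zeta t$, because $X(\zeta t)=\theta^{-1}X(t)$. So it is constant, and its values at $t=1$ and $t=0$ give condition (b).
\end{proof}

\subsubsection{Chains}
\label{par-chains}

Suppose that $\fg\supseteq\fh\supseteq\fh'$, and that $\cA$ and $\cA'$ are labeling algebras of degree $\delta$ for $(\fg,\fh)$ and $(\fh,\fh')$, with cones $\Lambda$ and $\Lambda'$. Since $\cA$ commutes with $\cU(\fh)$, the product $\cA\cA'$ is a commutative subalgebra of $\cU(\fg)^{\fh'}$. It cuts out $\{X\in\Lambda: X|_\fh\in\Lambda'\}$, and so it is a labeling algebra of degree $\delta$ for $(\fg,\fh')$.

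\begin{defn}
A \emph{periodic chain} from $\fg$ to $\fh$ is a finite decreasing sequence of subalgebras, from $\fg$ to $\fh$, in which each consecutive pair is periodic. Its \emph{Gaudin algebra} is the product of the Gaudin algebras of these pairs.
\end{defn}

By what we have just said, this is a labeling algebra of degree $\delta(\fg)$.

\begin{example}
Symmetric pairs are periodic, and so is the pair formed by $\fh^{\oplus n}$ and its diagonal. By the Borel--de Siebenthal theorem there is a periodic chain from $\fg$ to any reductive subalgebra that contains a Cartan subalgebra of $\fg$.
\end{example}

\subsubsection{The singular fiber}
\label{par-singular}

We return to the setting of Section~\ref{sec-gaudin-family}. Let $\nu\in\fp\cong\fp^*$ be semisimple, let $\fl$ be its centralizer in $\fg$, and let $\fk_\nu=\fl\cap\fk$. For an element $a=\sum p_ib_i$ of $\cU(\bg|_0)$, with $p_i\in S(\fp)$ and $b_i\in\cU(\fk)$, set
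\[
a(\nu)=\sum p_i(\nu)\,b_i\in\cU(\fk).
\]
This operation is $\fk_\nu$-equivariant. If $a'$ is $\fk$-invariant, then $aa'=\sum p_ia'b_i$, and so $(aa')(\nu)=a'(\nu)a(\nu)$. Hence
\[
\cA_\nu=\{\,a(\nu):a\in\bA|_0\,\}
\]
is a commutative subalgebra of $\cU(\fk)^{\fk_\nu}$.

\begin{proposition}
The algebra $\cA_\nu$ is a labeling algebra of degree $\delta(\fg)$ for the pair $(\fk,\fk_\nu)$.
\end{proposition}

\begin{proof}
Let $P$ be a basic invariant of degree $e$, so that
\[
P(\nu+tX)=\sum_r t^{e-r}P_r(\nu+X)\qquad(X\in\fk).
\]
By part (c) of the lemma in Section~\ref{sec-gaudin-family}, each nonzero coefficient on the right, as a function of $X$, is the symbol of an element of $\cA_\nu$. So $\cA_\nu$ cuts out the cone
\[
\Lambda=\{\,X\in\fk:\nu+tX\text{ lies in the level set of $\nu$ for all }t\in\C\,\}
\]
in degree $\delta(\fg)$. The terms with $r=0$ show that the elements of $\Lambda$ are nilpotent. Let $X\colon Y\to\Lambda$ be a morphism and let $\varphi=\nu+tX$. Since $\varphi$ is constant when $t=0$, the corollary in Section~\ref{sec-parameter} gives
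\begin{equation}
\label{eq-linear}
\omega_Y(\varphi)=t\,\omega(X).
\end{equation}

We shall compute the left-hand side again, near $t=0$. On a level set the characteristic polynomial of $\ad x$ is constant, so the semisimple part of $x$ depends polynomially on $x$. The semisimple part of $\varphi$ is therefore a morphism from $Y\times\C$ to the orbit $\Int(\fg)/L$ of $\nu$, and it equals $\nu$ when $t=0$. The product of the unipotent radicals of two opposite parabolic subgroups with Levi factor $L$ gives a section of $\Int(\fg)\to\Int(\fg)/L$ near the base point, and this section is tangent to $\fl^\perp$. Using it we may write
\[
\varphi=\Ad_g(\nu+t\xi)
\]
on a neighborhood of $Y\times\{0\}$, where $\xi$ is a morphism to the nilpotent cone of $\fl$, and where $g=1+t\eta+O(t^2)$ with $\eta\colon Y\to\fl^\perp$.

The terms of order one in $t$ give $X=[\eta,\nu]+\xi|_{t=0}$. So $\xi|_{t=0}$ is the orthogonal projection of $X$ to $\fl$. Since $\fl$ is $\theta$-stable, this projection is $X|_{\fk_\nu}$. In particular $X|_{\fk_\nu}$ is nilpotent. By \eqref{eq-gauge},
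\[
\omega_Y(\varphi)=\omega_Y(\nu+t\xi)+d_Y(\nu+t\xi,\,g^{-1}d_Yg).
\]
The second term is $O(t^2)$, because $g^{-1}d_Yg=t\,d\eta+O(t^2)$ and $d\eta$ is orthogonal to $\fl$. The first term may be computed in $\fl$, where $\nu$ is central, and so it equals $t\,\omega_Y(\xi)$. By the lemma in Section~\ref{sec-parameter} this is $t\,\omega(X|_{\fk_\nu})+O(t^2)$. Comparison with \eqref{eq-linear} shows that $\omega(X)=\omega(X|_{\fk_\nu})$.
\end{proof}

\section{A multiplicity problem}
\label{sec-multiplicity}

We shall now apply labeling algebras to representations.

By a \emph{real reductive group} we shall mean a connected Lie group $G$ with reductive Lie algebra whose commutator subgroup has finite center. We write $\fg=\fk\oplus\fp$ for a complexified Cartan decomposition, and $K$ for the complexification of the corresponding maximal compact subgroup. The group $K$ is connected.

By an \emph{irreducible smooth representation} of $G$ we shall mean the Fr\'echet space of smooth vectors in an irreducible admissible representation on a Hilbert space. We need only the following standard facts, for which see \cite{Wal}.
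\begin{enumerate}[\rm (a)]
\item The $K$-finite vectors in such a representation, and those in its continuous dual, form irreducible $(\fg,K)$-modules. The representation itself is topologically irreducible.
\item Every irreducible $(\fg,K)$-module is admissible and arises in this way.
\item A smooth function on $G$ that is right $K$-finite and is an eigenfunction for the center of $\cU(\fg)$ is real-analytic.
\end{enumerate}

Our bounds will take the following form.

\begin{defn}
A module $M$ over a commutative algebra has \emph{multiplicity at most $N$} if there is a linear map $M\to\C^N$ whose kernel contains no nonzero submodule.
\end{defn}

Such a map is injective on each joint eigenspace, so these have dimension at most $N$. The property passes to submodules, and it is preserved when the algebra is enlarged. If $M$ is finite-dimensional, it says exactly that the dual module $M^*$ is generated by at most $N$ elements.

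\subsection{General position}
\label{sec-general-position}

\begin{lemma}
If $\Lambda_1$ and $\Lambda_2$ are isotropic cones in $\fg^*$, then there exists $g\in G$ such that $\Lambda_1\cap\Ad^*_g\Lambda_2\subseteq\{0\}$.
\end{lemma}

\begin{proof}
Let $\mathcal O$ be a nonzero nilpotent orbit. Its symplectic form vanishes on the smooth locus of each component of $\Lambda_i\cap\mathcal O$, so that $\dim(\Lambda_i\cap\mathcal O)\le\frac12\dim\mathcal O$. The variety
\[
\{\,(g,X)\in\Int(\fg)\times(\Lambda_2\cap\mathcal O):\Ad^*_gX\in\Lambda_1\,\}
\]
maps to $(\Lambda_1\cap\mathcal O)\times(\Lambda_2\cap\mathcal O)$ with fibers of dimension $\dim\Int(\fg)-\dim\mathcal O$. So its dimension is at most that of $\Int(\fg)$. But $\C^\times$ acts freely on the fibers of its projection to $\Int(\fg)$, by scaling $X$, so the projection is not dominant. The lemma follows, since there are finitely many nilpotent orbits and the image of $G$ is Zariski dense in $\Int(\fg)$.
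\end{proof}

\subsection{Test vectors}
\label{sec-test}

The equations that express $K$-finiteness of a vector have orders that grow with the $K$-type. The next lemma replaces them with equations of bounded order.

\begin{lemma}
Every irreducible $(\fg,K)$-module contains a nonzero vector whose annihilator in $\cU(\fg)$ cuts out an isotropic cone in degree $\delta(\fg)$.
\end{lemma}

\begin{proof}
Let $\cA$ be the Gaudin algebra of $(\fg,\fk)$ and let $\Lambda$ be the cone of Paragraph~\ref{par-periodic}. Fix a Borel subalgebra $\mathfrak b\subseteq\fk$. The highest weight vectors in a nonzero $K$-isotypical component form a finite-dimensional space that is stable under $\cA$. Choose a joint eigenvector for $\cA$ in it. Each element of $\cA$ or $\mathfrak b$ annihilates this vector after subtraction of a scalar, so the annihilator cuts out
\[
\{\,X\in\Lambda : X|_{\mathfrak b}=0\,\}
\]
in degree $\delta(\fg)$. If $X$ is a morphism from $Y$ to this cone, then $X|_\fk$ takes values in $\mathfrak b^\perp$. Hence $\omega(X)=\omega(X|_\fk)=0$, by the lemma in Section~\ref{sec-orbit-form}.
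\end{proof}

\subsection{Symmetry breaking operators}
\label{sec-breaking}

Let $H\subseteq G$ be real reductive groups, and let $\pi$ and $\sigma$ be irreducible smooth representations of $G$ and $H$. The algebra $\cU(\fg)^\fh$ acts by composition on the space $\Hom_H(\pi,\sigma)$ of continuous intertwining operators.

\begin{proposition}
If $\cA$ is a labeling algebra for $(\fg,\fh)$ of degree $\delta\ge\delta(\fg)$, then the $\cA$-module $\Hom_H(\pi,\sigma)$ has multiplicity at most $\delta^{\dim\fg}$.
\end{proposition}

\begin{proof}
Let $\fs=\fg\oplus\fh$, regard $\cA$ as a subalgebra of $\cU(\fs)$ through the first summand, and let $\Delta\fh\subseteq\fs$ be the diagonal. If $\Lambda$ is the cone cut out by $\cA$, then $\cA$ and $\Delta\fh$ together cut out
\[
\Lambda_1=\{\,(X,-X|_\fh):X\in\Lambda\,\}\subseteq\fs^*.
\]
This cone is isotropic, since its orbit form is $\omega(X)-\omega(X|_\fh)$.

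Use Section~\ref{sec-test} to choose vectors $v$ and $w$ in the Harish-Chandra modules of $\pi$ and of the continuous dual $\sigma'$. The annihilator of $v\otimes w$ in $\cU(\fs)$ cuts out, in degree $\delta$, a product $\Lambda_2$ of two isotropic cones, and this product is isotropic. By Section~\ref{sec-general-position} there exists $\gamma\in G\times H$ such that
\[
\Lambda_1\cap\Ad^*_\gamma\Lambda_2=\{0\}.
\]
So there are elements $a_i\in\cA$, $y_j\in\Delta\fh$ and $b_k\in\cU(\fs)$, with orders between $1$ and $\delta$, such that the $b_k$ annihilate $\gamma(v\otimes w)$ and the symbols of all these elements have no common zero except the origin.

Let $J\subseteq S(\fs)$ be the ideal generated by these symbols, where we take the $y_j$ to be a basis of $\Delta\fh$. The quotient of $S(\fs)$ by the $y_j$ is a polynomial ring in $\dim\fg$ variables. The forms of degree $\delta$ in the image of $J$ vanish simultaneously only at the origin, so they include a regular sequence of length $\dim\fg$. Therefore
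\[
n=\dim S(\fs)/J\le\delta^{\dim\fg}.
\]
Choose $e_1,\dots,e_n\in\cU(\fs)$ whose symbols form a basis of $S(\fs)/J$.

An operator $T\in\Hom_H(\pi,\sigma)$ defines a linear functional $B_T$ on the algebraic tensor product $\pi\otimes\sigma'$ by $B_T(v'\otimes w')=w'(Tv')$. Set
\[
\lambda_T(x)=B_T\bigl(x\,\gamma(v\otimes w)\bigr)\qquad(x\in\cU(\fs)).
\]
Then
\begin{equation}
\label{eq-relations}
\lambda_T(a_ix)=\lambda_{T\circ\pi(a_i)}(x),\qquad\lambda_T(y_jx)=0,\qquad\lambda_T(xb_k)=0.
\end{equation}
We claim that the map $T\mapsto(\lambda_T(e_1),\dots,\lambda_T(e_n))$ has the required property. Let $M$ be an $\cA$-submodule of its kernel.

We show first, by induction on the order of $x$, that $\lambda_T(x)=0$ for all $T\in M$. Decomposing the symbol of $x$ modulo $J$, we obtain
\[
x=\sum c_le_l+\sum a_ix_i+\sum y_jx'_j+\sum x''_kb_k+x''',
\]
where the $c_l$ are scalars and the elements $x_i$ and $x'''$ have lower order than $x$. The functional $\lambda_T$ vanishes on the first sum by assumption, and on the third and fourth sums by \eqref{eq-relations}. It vanishes on the second sum and on $x'''$ by \eqref{eq-relations} and the induction hypothesis, since $T\circ\pi(a_i)\in M$.

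Now consider, for $T\in M$, the smooth function
\[
F(g,h)=w\bigl(\sigma(h)^{-1}T\pi(g)v\bigr)
\]
on $G\times H$. It is real-analytic, by fact (c) above. Its derivatives at $\gamma$ along right-invariant differential operators are the numbers $\lambda_T(x)$, so $F=0$. Thus $w$ vanishes on the closed span of $T\pi(G)v$, which is an $H$-invariant subspace of $\sigma$. Since $\sigma$ is irreducible and $w\neq0$, this subspace is zero. Since $\pi(G)v$ spans a dense subspace of $\pi$, we conclude that $T=0$.
\end{proof}

Combining the proposition with Paragraph~\ref{par-chains} we obtain the following result.

\begin{theorem}
Let $H\subseteq G$ be real reductive groups. Suppose that $(\fg,\fh)$ is a symmetric pair, or more generally that there is a periodic chain from $\fg$ to $\fh$. Let $\cA\subseteq\cU(\fg)^H$ be the Gaudin algebra and let $N=\delta(\fg)^{\dim\fg}$. For all irreducible smooth representations $\pi$ of $G$ and $\sigma$ of $H$, the $\cA$-module $\Hom_H(\pi,\sigma)$ has multiplicity at most $N$. In particular all of its joint eigenspaces have dimension at most $N$. \qed
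\end{theorem}

\begin{remark}
Let $H$ be the diagonal subgroup of $SL(2,\R)\times SL(2,\R)$. Then $\cU(\fg)^H$ is generated by three Casimir elements, so it acts on $\Hom_H(\pi,\sigma)$ by scalars. But multiplicity two occurs in tensor products of principal series representations \cite{Rep}. So there is no subalgebra of $\cU(\fg)^H$ for which the theorem holds with $N=1$.
\end{remark}

\subsection{Modules over the contraction family}
\label{sec-family-theorem}

Let $G$ be a real reductive group, let $(\bg,K)$ be its contraction family, and let $\bA$ be the Gaudin family. We keep the notation $N=\delta(\fg)^{\dim\fg}$. Given a $(\bg|_z,K)$-module $V$ and an irreducible representation $\tau$ of $K$, the algebra $\bA|_z$ acts on the multiplicity space
\[
M_\tau(V)=\Hom_K(\tau,V).
\]

\subsubsection{The motion group}

\begin{lemma}
Every irreducible $(\bg|_0,K)$-module $V$ is admissible, and each $\bA|_0$-module $M_\tau(V)$ has multiplicity at most $N$.
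\end{lemma}

\begin{proof}
The module $V$ is generated over $S(\fp)$ by any nonzero finite-dimensional $K$-submodule, so it is a $K$-equivariant coherent sheaf on $\fp^*$. Its support contains a closed orbit $K\nu$. The element $\nu$ is semisimple and its stabilizer $K_\nu$ is reductive \cite{KR}. If $I$ is the ideal of the orbit, then $IV\neq V$ by Nakayama's lemma, and so $IV=0$. Hence $V$ is the space of sections of a homogeneous vector bundle on $K/K_\nu$, whose fiber $\sigma$ at $\nu$ is an irreducible representation of $K_\nu$. Evaluation at $\nu$ gives an isomorphism
\[
M_\tau(V)\cong\Hom_{K_\nu}(\tau,\sigma).
\]
This proves admissibility. By the definition of $a(\nu)$ in Paragraph~\ref{par-singular}, the action of $a\in\bA|_0$ on the left corresponds to composition with $\tau(a(\nu))$ on the right.

Let $\sigma_0$ be an irreducible quotient of the restriction of $\sigma$ to the identity component $K_\nu^0$. A nonzero $K_\nu$-map from $\tau$ to $\sigma$ is surjective, so $\Hom_{K_\nu}(\tau,\sigma)$ embeds as an $\cA_\nu$-submodule of $\Hom_{K_\nu^0}(\tau,\sigma_0)$. Choose a maximal compact subgroup of $K^0_\nu$ and a maximal compact subgroup of $K$ that contains it. By Paragraph~\ref{par-singular} we may apply the proposition of Section~\ref{sec-breaking} to these two groups, with the labeling algebra $\cA_\nu$. The resulting bound is $\delta(\fg)^{\dim\fk}\le N$.
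\end{proof}

\subsubsection{All fibers}
\label{par-all-fibers}

For real $z$ we give $\bg|_z$ the real form whose underlying vector space is the Lie algebra of $G$. It is isomorphic to the Lie algebra of $G$, of the motion group, or of the compact form, according as $z$ is positive, zero or negative.

\begin{theorem}
Let $z\in\C$, let $V$ be an irreducible $(\bg|_z,K)$-module, and let $\tau$ be an irreducible representation of $K$.
\begin{enumerate}[\rm (i)]
\item The $\bA|_z$-module $M_\tau(V)$ is generated by at most $N$ elements.
\item Every joint eigenspace of $\bA|_z$ in $M_\tau(V)$ has dimension at most $N$.
\item If $z$ is real and $V$ is unitary, then $M_\tau(V)$ is the orthogonal direct sum of these eigenspaces.
\end{enumerate}
\end{theorem}

\begin{proof}
In every fiber $V$ is admissible, so its $K$-finite dual $V^\vee$ is irreducible too. There are natural isomorphisms
\[
M_\tau(V)^*\cong\Hom_K(V,\tau)\cong M_{\tau^*}(V^\vee).
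\]
The first is $\bA|_z$-linear, and the second converts the action of $a$ into that of $a^\top$. Since $\bA|_z$ is stable under the transpose, the following two assertions about a fixed $z$ are equivalent: all the modules $M_\tau(V)$ have multiplicity at most $N$; and all the modules $M_\tau(V)^*$ have multiplicity at most $N$.

When $z=0$ the first assertion is the lemma above. When $z\neq0$ the second follows from the theorem of Section~\ref{sec-breaking}, with $H$ the maximal compact subgroup of $G$, because $\bA|_z$ contains the Gaudin algebra. So both assertions hold for every $z$. The first gives (ii) and the second gives (i).

In the unitary case the adjoint of $a$ is $\bar a^\top$, which lies in $\bA|_z$ by the lemma in Section~\ref{sec-gaudin-family}. So $\bA|_z$ acts by commuting normal operators, and (iii) follows.
\end{proof}

\subsubsection{Bases for unitary representations}

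It remains to label the vectors within a single $K$-type, and this problem has been solved by Feigin, Frenkel and Rybnikov \cite{FFRy}. The quantum shift of argument algebra $\mathcal S\subseteq\cU(\fk)$ of a regular element in the compact form of $\fk$ is commutative, it contains the center of $\cU(\fk)$, and it acts on each irreducible representation of $K$ by normal operators, with one-dimensional joint eigenspaces. The center of $\cU(\fk)$ separates $K$-types, and $\mathcal S$ commutes with $\bA$. So the theorem has the following consequence.

\begin{corollary}
For every real $z$, every irreducible unitary $(\bg|_z,K)$-module has an orthonormal basis of joint eigenvectors for the commutative algebra $\bA|_z\cdot\mathcal S$, in which each joint eigenvalue occurs at most $N$ times. \qed
\end{corollary}

\subsubsection{Generically irreducible families}

Finally, let $\mathcal F$ be a quasi-admissible algebraic family of Harish-Chandra modules over $(\bg,K)$ in the sense of \cite{BHS}. Its multiplicity space $\Hom_K(\tau,\mathcal F)$ is a free $\C[z]$-module of finite rank, with fibers $M_\tau(\mathcal F|_z)$. The image of $\bA$ in its endomorphism ring is the ring of functions on a curve $\Sigma_\tau$, possibly nonreduced, that is finite and flat over the line. Part (i) of the theorem in Paragraph~\ref{par-all-fibers} and Nakayama's lemma give the following.

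\begin{corollary}
The module $\Hom_K(\tau,\mathcal F)$ is the direct image of a coherent sheaf on $\Sigma_\tau$. This sheaf is generated by at most $N$ sections over a neighborhood of each $z$ for which $\mathcal F|_z$ is irreducible. In particular, if $\mathcal F$ is generically irreducible, then all but finitely many of the fibers of the sheaf have dimension at most $N$. \qed
\end{corollary}

For a generically irreducible family associated to $SL(2,\R)$, each nonempty curve $\Sigma_\tau$ is the line itself, and the sheaves are the invertible sheaves of \cite[Section 4]{BHS}. For other groups the ranks of the multiplicity spaces are usually unbounded. The corollary shows that, up to the factor $N$, their growth is accounted for by the degrees of the curves $\Sigma_\tau$ over the line.

\end{document}
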